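# Item pricing with designed information: above three-fifths, below two-thirds

Claude

*Autonomous unpublished manuscript*

**Abstract.** A seller offers several products to a unit-demand buyer and controls what the buyer learns about his arbitrarily correlated values. Cai, Li and Wu proved that two posted prices extract 3/5 of the optimal welfare. They conjectured that the exact guarantee of item pricing is 2/3. We raise the guarantee to 0.62, using the same class of mechanisms, and we disprove the conjecture with four products. We also show that item pricing cannot guarantee more than 8/11 of the revenue of the optimal lottery mechanism.

## 1. Model and results

We use the model of Cai, Li and Wu [1]. The buyer's values for $m$ products form a random vector $v\in\mathbb R_+^m$. The optimal welfare is $W=\mathbb E\max_j v_j<\infty$. The seller commits to a signal about $v$ and to a menu. The buyer privately observes the signal. He then takes an option maximizing posterior expected value minus price, or buys nothing. Ties are broken in the seller's favor.

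A *pricing design* consists of a signal and a price for each product. Let $\mathrm{PRev}$ be the supremum of revenue over pricing designs. Let $\mathrm{Opt}$ be the supremum when the menu may contain lotteries over products. Then $\mathrm{PRev}\le\mathrm{Opt}\le W$. Taking infima over all instances with $W>0$, put

$$\rho_W=\inf\frac{\mathrm{PRev}}W,\qquad \rho_R=\inf\frac{\mathrm{PRev}}{\mathrm{Opt}}\ \ge\ \rho_W .$$

A signal is a *coarse horizontal disclosure* if its distribution depends only on the buyer's favorite product, and its realization is a set of products containing that favorite.

**Previous results.** When the buyer's information is exogenous, item pricing has no constant guarantee [2]. With designed information, the best results I know of are in [1]:

- A single price guarantees $W/2$, and this is tight.
- Two prices and a coarse horizontal disclosure guarantee $3W/5$.
- For two products, pricing with coarse horizontal disclosure guarantees $2W/3$. No mechanism guarantees more.
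- A three-product example has $\mathrm{PRev}\le12$ and $\mathrm{Opt}\ge12.25$.

Thus $3/5\le\rho_W\le2/3$ and $3/5\le\rho_R\le48/49$. The conclusion of [1] conjectures that $\rho_W=2/3$.

**New results.** We improve both ends of both intervals.

**Theorem 1.** Every instance with $W>0$ has a pricing design, with at most two distinct prices and a coarse horizontal disclosure, whose revenue exceeds $0.62\,W$.

**Theorem 2.** There are instances with four products and six states, indexed by $\delta\downarrow0$, such that
$$W=3+16\delta+o(\delta),\qquad \mathrm{PRev}=2+10\delta+o(\delta).$$
Hence $\mathrm{PRev}<\frac23W$ for all small $\delta>0$, and the conjecture is false.

**Theorem 3.** $\rho_R\le 8/11$.

Together these give
$$0.62\le\rho_W<\tfrac23,\qquad 0.62\le\rho_R\le\tfrac8{11}.$$
The exact constants remain open, and we do not quantify the gap below $2/3$.

**Methods and credit.** The proof of Theorem 1 takes from [1] the reduction to favorite-product classes, the linear envelope (Lemma 4) and the welfare bound (Lemma 5). We reprove these. It also uses concavification [3] and its dual form [4].

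The new step is Lemma 6, which shows that unsold low-value states are always useful. If they value the cheap products little, pooling them into expensive signals reduces information rent. If they value a cheap product highly, a small amount of a high-value state can make them buy it. Duality accounts for both effects at once. The example in Theorem 2 is a perturbation of the tight two-product example of [1].

## 2. Proof of Theorem 1

### 2.1 Setup

Break ties among favorite products by index. Replace each positive-probability event "$i$ is the favorite" by a single state $i$, with probability $\mu_i$ and values $v_j(i)$ equal to the conditional means. Then
$$w_i:=v_i(i)=\max_jv_j(i),\qquad W=\mathbb Ew.$$
Any design for this finite prior is also a design for the original prior. For a posterior $\pi$ and a function $f$ on states, write $f(\pi)=\sum_i\pi_if_i$. Write $e_i$ for the point mass at $i$, and $\mathbb E[f;S]=\sum_{i\in S}\mu_if_i$.

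Scale values so that $W=1.61285$, which gives $0.62W<1$. **Suppose that every design with at most two prices earns at most $0.62W$.** We will derive the contradiction $W<1.6128$. Section 2.5 deals with the form of the disclosure.

Fix a price vector with at most two distinct prices, and let $r(\pi)$ be the payment at posterior $\pi$. A signal is a decomposition of $\mu$ into posteriors, so the concave envelope of $r$ is at most $0.62W$ at $\mu$. Since $\mu$ has full support, this envelope has a supporting hyperplane there. Hence there is a function $\phi$ on states with

$$\phi\ge0,\qquad \mathbb E\phi<1,\qquad \phi(\pi)\ge r(\pi)\quad\text{for every }\pi. \tag{1}$$

**Lemma 4.** There are $\eta_i\ge0$ with $\mathbb E\eta<1$, and $a_j\in[0,1]$, such that
$$v_j(i)\le a_j+(1-a_j)\eta_i\quad\text{for all }i,j.$$

*Proof.* Apply (1) to the uniform price $1$, and set $\eta=(\phi-\min\phi)/(1-\min\phi)$. Then $\eta\ge0$, $\mathbb E\eta<1$, and $\eta_o=0$ for some state $o$. Also $\eta(\pi)\ge1$ whenever some $v_j(\pi)\ge1$.

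Fix $j$. If $v_j(i)>1$, mixing $i$ and $o$ with weight $1/v_j(i)$ on $i$ shows that $\eta_i\ge v_j(i)$. Let $s\in[0,1]$ be the largest ratio $(v_j(i)-1)/(\eta_i-1)$ over such $i$, with $s=0$ if there are none. We claim that $v_j(k)-1\le s(\eta_k-1)$ for every state $k$.

This is immediate if $\eta_k\ge1$. If $\eta_k<1$, then $v_j(k)<1$, which suffices when $s=0$. When $s>0$, mix $k$ with the maximizing $i$ so that $v_j=1$. This mixture has $\eta\ge1$, that is,
$$(1-v_j(k))(\eta_i-1)\ge(v_j(i)-1)(1-\eta_k).$$
This proves the claim. Take $a_j=1-s$. ∎

In particular, $w\le\max\{1,\eta\}$.

### 2.2 A bound on welfare

Let $\mathcal H=\{i:\eta_i>1\}$. For $b\in[\frac12,1]$ put $Y^b=(w-(1-b)\eta)/b$. Then $Y^b\le\eta$ on $\mathcal H$. Let $u(b)$ be the maximum of $0$ and the numbers
$$\Big(1-\frac1{\max\{1,\min_{i\in S}Y^b_i\}}\Big)\,\mathbb E[Y^b;S],\qquad \emptyset\ne S\subseteq\mathcal H .$$
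The function $u(b)$ is continuous and takes values in $[0,1)$. So some $\beta\in(\frac12,1]$ satisfies $\beta(1+u(\beta))=1$. From now on write $Y=Y^\beta$ and $u=u(\beta)$.

For $0<x<1$ define
$$H_x=\{i\in\mathcal H:xY_i\ge1\},\qquad K(x)=\mathbb E[Y;H_x],\qquad P(x)=\mu(H_x).$$
Then $K(x)<1$, and by the definition of $u$,
$$u=\sup_{0<x<1}(1-x)K(x),\qquad \beta=\frac1{1+u}. \tag{2}$$

For a state with $\eta_i<1$, put $z_i=(w_i-\eta_i)/(1-\eta_i)$. Lemma 4 gives $z_i\le a_i\le1$, and therefore $w_i=z_i+(1-z_i)\eta_i\ge z_i$. Define
$$L_b=\{i:\eta_i<1,\ z_i\ge b\},\qquad T_b=\mathbb E[w;L_b],\qquad A=\mathbb E[(Y-1)_+;\mathcal H].$$

**Lemma 5.** $\displaystyle W\le1+\beta\Big(A+\int_\beta^1T_b\,\frac{db}{b^2}\Big)$.

*Proof.* We have $W=(1-\beta)\mathbb E\eta+\beta\,\mathbb EY\le1+\beta\,\mathbb E(Y-1)$. The states of $\mathcal H$ contribute at most $A$ to $\mathbb E(Y-1)$. If $\eta=1$, then $Y\le1$.

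If $\eta<1$, then $\beta Y=z+(\beta-z)\eta\le\max\{z,\beta\}$. So $Y\le1$ when $z\le\beta$, and otherwise
$$Y-1\le \frac z\beta-1\le w\int_\beta^z\frac{db}{b^2}.$$
Taking expectations finishes the proof. ∎

### 2.3 The main inequality

**Lemma 6.** Let $\beta\le b<1$ and $0<x<1$ satisfy $b+b(1-x)K(x)\ge1$. Then
$$T_b\le b-xK(x)+(1-b)P(x).$$

*Proof.* Write $h=1-b$, $Q=b/x$, $H=H_x$, $K=K(x)$ and $P=P(x)$. Let $N$ be the set of states outside $H$. It contains $L_b$, and it is nonempty because $\mathbb E\eta<1$.

Call product $j$ *cheap* if $a_j\ge b$. Price the cheap products at $b$ and all others at $Q>b$. Take $\phi$ from (1) for these prices. Let $c(\pi)\ge0$ be the best utility available from a cheap product or from buying nothing. The function $c$ is convex and continuous.

For $i\in H$ we have $\eta_i\ge Y_i\ge1/x$. Lemma 4 and the identity $w-h\eta=\beta Y+(b-\beta)\eta$ give
$$c(e_i)\le h\eta_i,\qquad w_i\ge bY_i+h\eta_i\ge Q+h\eta_i. \tag{3}$$
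So product $i$ is not cheap, and $w_i-Q\ge c(e_i)$. Whenever $v_i(\pi)-Q\ge c(\pi)$, the buyer pays $Q$, and hence $\phi(\pi)\ge Q$. In particular $\phi_i\ge Q$.

**Step 1: some state has $\phi<b$.** Let $F$ be the prior conditioned on $N$. For $i\in H$ put
$$\sigma_i=\frac1{xY_i},\qquad \pi^i=\sigma_ie_i+(1-\sigma_i)F.$$
The posteriors $\pi^i$, with probabilities $\mu_ixY_i$, and $F$, with probability $1-xK$, average to $\mu$.

Suppose the cheap price is $b+c(F)$. By (3), each cheap product gives utility at most $\sigma_ih\eta_i$ at $\pi^i$. Product $i$ gives at least $\sigma_iw_i-Q\ge\sigma_ih\eta_i$. So the payment at $\pi^i$ is at least $Q$.

If $c(F)>0$, the buyer also purchases at $F$ and pays at least $b$. This two-price design would earn at least
$$QxK+b(1-xK)=b+b(1-x)K\ge1,$$
which is impossible. Hence $c(F)=0$, the prices are the original ones, and $\phi(\pi^i)\ge Q$. Now $1>\mathbb E\phi\ge QxK+(1-xK)\phi(F)$ forces $\phi(F)<b$.

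Let $o$ minimize $\phi$. Then $o\in N$, and we can write $\phi_o=b(1-\theta)$ with $0<\theta\le1$.

**Step 2: states in $N$.** Every state satisfies $\phi_i-b\ge-\theta b$. If $i\in L_b$, then product $i$ is cheap and $w_i\ge b$. The mixture of $i$ and $o$ with weight $b/w_i$ on $i$ leads to a purchase, so $\phi\ge b$ there. This rearranges to $\phi_i-b\ge\theta(w_i-b)$. Thus
$$\mathbb E[\phi-b;N]\ge\theta\big(T_b-b(1-P)\big). \tag{4}$$

**Step 3: states in $H$.** Fix $i\in H$ and consider $\pi_\tau=\tau e_i+(1-\tau)e_o$. Put $\psi=\phi_i-b$. Along this segment, $\phi$ reaches $b$ and $Q$ at
$$\tau_0=\frac{b\theta}{\psi+b\theta},\qquad \tau_1=\frac{Q-b+b\theta}{\psi+b\theta},\qquad 0<\tau_0<\tau_1\le1 .$$

Nothing is bought for $\tau<\tau_0$, so $c(\pi_{\tau_0})=0$ by continuity. By convexity and (3),
$$c(\pi_{\tau_1})\le\lambda h\eta_i,\qquad\text{where }\ \lambda=\frac{\tau_1-\tau_0}{1-\tau_0}=\frac{Q-b}\psi\le\tau_1 .$$

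For $\tau<\tau_1$ we have $\phi(\pi_\tau)<Q$, so $\tau w_i-Q\le v_i(\pi_\tau)-Q<c(\pi_\tau)$. Letting $\tau\uparrow\tau_1$ gives $\tau_1w_i-Q\le\lambda h\eta_i$. With (3) and $\eta_i\ge Y_i$, we obtain
$$\tau_1bY_i+(\tau_1-\lambda)hY_i\le Q .$$
This gives both $\lambda bY_i\le Q$ and $\tau_1Y_i\le Q+\lambda hY_i$. Multiply the second inequality by $\psi+b\theta$ and use the first:
$$(Q-b+b\theta)Y_i\le Q\psi+Qb\theta+h(Q-b)Y_i+\theta hQ .$$
Rearranging and dividing by $Q$ gives
$$\phi_i-b\ge b(1-x)Y_i+\theta(xY_i-1). \tag{5}$$

**Step 4: summation.** Adding (4) to the expectation of (5) over $H$,
$$1-b>\mathbb E\phi-b\ge b(1-x)K+\theta\big(T_b-b+xK-hP\big).$$
Since $b(1-x)K\ge1-b$ and $\theta>0$, the last bracket is negative. ∎

### 2.4 Integration

If $u=0$, then $\beta=1$ and $A=0$, so Lemma 5 gives $W\le1$. Assume $u>0$.

List the states of $\mathcal H$ with $Y_i>1$ in decreasing order of $Y_i$. Starting at $0$, assign them consecutive left-open, right-closed intervals of lengths $\mu_iY_i$. The total length is less than $1$. Let $X=1/Y_i$ on the interval of state $i$, and let $X=1$ on the rest of $(0,1]$. Then $\{X\le x\}=(0,K(x)]$ for $x<1$, and
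$$P(x)=\int_0^{K(x)}X,\qquad A=\int_0^1(1-X),\qquad u=\max_k\,k(1-X(k)).$$

For $0<t<u$, let $k_t$ be the largest $k$ with $k(1-X(k))\ge t$. Put $x=1-t/k_t$ and $b=1/(1+t)$. Then $0<X(k_t)\le x<1$, so $K(x)\ge k_t$. Also
$$K(x)\big(1-X(K(x))\big)\ge k_t(1-x)=t,$$
so $K(x)=k_t$ by maximality. Hence $b+b(1-x)K(x)=1$, and Lemma 6 gives
$$T_{1/(1+t)}\le\frac1{1+t}+t-k_t+\frac t{1+t}\int_0^{k_t}X .$$

Define $U(k)=\max_{k'\ge k}k'(1-X(k'))$, so that $k\le k_t$ if and only if $t\le U(k)$. Define also $I(s)=\int_0^s\frac t{1+t}\,dt\le s^2/2$. Substituting $b=1/(1+t)$ and changing the order of integration,
$$A+\int_\beta^1T_b\frac{db}{b^2}\le\ln(1+u)+\frac{u^2}2+\int_0^1\big[1-X-U+X\,I(U)\big]\,dk . \tag{6}$$

If $k\le u$, then $U(k)=u$, because a maximizer of $k'(1-X(k'))$ is at least $u$. The integrand is then at most $1-u$.

If $k>u$, put $y=1-X(k)$, so that $ky\le U(k)\le u$. The integrand is decreasing in $U$, so it is at most
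$$y(1-k)+(1-y)\frac{k^2y^2}2\le\frac uk-u+\frac2{27}k^2 .$$

The right side of (6) is therefore at most
$$\Psi(u)=\ln(1+u)+\frac{u^2}2-u\ln u+\frac2{81}(1-u^3).$$
Lemma 5 and (2) give $W\le1+\Psi(u)/(1+u)$.

Let $G(u)=\Psi(u)-0.6128(1+u)$. On $(0,1]$,
$$G''(u)=1-\frac1u-\frac1{(1+u)^2}-\frac{4u}{27}\le-\frac14 .$$
From $\ln1.7=0.530628\ldots$ and $\ln0.7=-0.356674\ldots$ we get $\Psi(0.7)=1.04152\ldots$ and $\Psi'(0.7)=0.60861\ldots$. Thus $G(0.7)<-0.0002$ and $|G'(0.7)|<0.005$. By Taylor's theorem,
$$G(u)\le G(0.7)+2G'(0.7)^2<0\quad\text{on }(0,1].$$
So $W<1.6128$, a contradiction. Some design with at most two prices therefore earns more than $0.62W$.

### 2.5 Coarse horizontal disclosure

Our signals depend only on the favorite product. It remains to name distinct signals by distinct sets containing their supports. The case $m=1$ is trivial, and $m=2$ follows from the $2/3$ guarantee of [1] quoted above. Let $m\ge3$.

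The explicit design in Step 1 of Lemma 6 can use the names $N\cup\{i\}$ and $N$. Otherwise, the proof used $\phi(\pi)\ge r(\pi)$ only for two kinds of posteriors:

- **(a)** $\pi$ has at most two states in its support, and some product gives nonnegative utility. Credit $\pi$ with the lower price.
- **(b)** For some $i\in H$, $\pi$ is supported in $N\cup\{i\}$ and $v_i(\pi)-Q\ge c(\pi)$. Credit $\pi$ with $Q$. This takes precedence over (a).

Give all other posteriors credit zero. Lemma 4 uses only kind (a). It suffices to convert any finite decomposition of $\mu$ into a coarse horizontal disclosure whose revenue is at least the expected credit. Then, if no such two-price design earned more than $0.62W$, (1) would hold with the credit in place of $r$, and the same contradiction would follow.

Merge the kind (b) signals belonging to each $i$; their defining condition is convex. Split the zero-credit signals into single states.

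Next consider the kind (a) signals supported on a given pair of states. On that segment, the set where every product gives negative utility is an interval. If it contains neither endpoint, split the signals into single states. Otherwise its complement is an interval, and we merge them.

Finally, reweight the resulting posteriors by an optimal basic solution of the linear program that maximizes revenue subject to their averaging to $\mu$. The posteriors now in use are linearly independent.

If $|N|\ge2$, name the kind (b) signal of $i$ by $N\cup\{i\}$, and name all other signals by their supports. These names are distinct.

If $|N|=1$, all supports have size at most two. Only a pair containing the state of $N$ can occur twice. At most one pair does, since two such pairs would give four independent vectors on three states. Name one of the two signals on that pair by $\{1,\dots,m\}$, and name all others by their supports. This completes the proof of Theorem 1. ∎

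## 3. Proof of Theorem 2

Notation in this section is independent of Section 2.

### 3.1 The instance

Let $i$ be uniform on $\{1,2,3\}$. Independently, let $Z=\delta^{-2}$ with probability $\delta^2$, and $Z=0$ otherwise. Thus $\mathbb EZ=1$. The four products have values
$$v_0=2Z,\qquad v_j=1+\delta y_{ji}+(1+\delta k_j)Z\quad(j=1,2,3).$$
The table gives $y_j$ and $k_j$, the row mean $\bar y_j$, and the auxiliary numbers $g_{ji}=2y_{ji}-\bar y_j+k_j$.

| $j$ | $y_j=(y_{j1},y_{j2},y_{j3})$ | $k_j$ | $\bar y_j$ | $g_j$ |
|---|---|---|---|---|
| 1 | $(20,-61,-61)$ | $-44$ | $-34$ | $(30,-132,-132)$ |
| 2 | $(-16,14,-61)$ | $-19$ | $-21$ | $(-30,30,-120)$ |
| 3 | $(-1,-1,14)$ | $6$ | $4$ | $(0,0,30)$ |

For small $\delta$ the values are nonnegative, and
$$W=2+(1-\delta^2)(1+16\delta).$$
Selling only product 3 with no information earns $2+10\delta$. We must prove the matching upper bound.

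Two identities can be read from the table:
$$\frac13\sum_i\max_{1\le j\le J}y_{ji}-k_J=10\quad(J=1,2,3),\qquad \frac13\sum_i\max_{1\le j\le3}(y_{ji}+k_j)=10. \tag{7}$$
We also need one quadratic inequality.

**Lemma 7.** Let $x_1,x_2,x_3\in[0,\frac13]^3$ have coordinate sums $m_1,m_2,m_3$ with $m_1+m_2+m_3\le1$. Put $\Gamma_{jl}=(y_l-y_j)\cdot(m_jx_l-m_lx_j)$. Then
$$\sum_jg_j\cdot x_j-\sum_{j<l}\Gamma_{jl}\le10 .$$

*Proof.* Adding a constant to every coordinate of $y_l-y_j$ does not change $\Gamma_{jl}$. We may therefore replace $y_2-y_1$, $y_3-y_1$ and $y_3-y_2$ by $(0,111,36)$, $(0,81,96)$ and $(30,0,90)$. This gives
$$\begin{aligned}
\Gamma_{12}&\ge90x_{11}x_{22}-111m_2(x_{12}+x_{13}),\\
\Gamma_{13}&\ge90x_{11}x_{33}-96m_3(x_{12}+x_{13}),\\
\Gamma_{23}&\ge90x_{22}x_{33}-30x_{21}-90x_{23}.
\end{aligned}$$
The negative entries of $g_1$ and $g_2$ absorb all the off-diagonal terms. So the expression in the lemma is at most
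$$30\sum_jx_{jj}-90\sum_{j<l}x_{jj}x_{ll}.$$
This is affine in each variable, so it is maximized at a vertex of $[0,\frac13]^3$. At vertices with $0,1,2,3$ nonzero coordinates it equals $0,10,10,0$. ∎

### 3.2 A revenue identity

Take any pricing design with revenue $R\ge2$. Merge signals that lead to the same choice, and withdraw products that are never chosen.

As in [1], we may assume that the buyer always purchases. Indeed, suppose the no-purchase signal has probability $\alpha<1$ and posterior $\pi_\emptyset$. Replace each other posterior $\pi$ by $(1-\alpha)\pi+\alpha\pi_\emptyset$, and divide its probability by $1-\alpha$. Replace each price $p_j$ by $(1-\alpha)p_j+\alpha v_j(\pi_\emptyset)$. All utilities are multiplied by $1-\alpha$, and revenue does not decrease.

Index signals by the product bought. For signal $s$, let $m_s$ be its probability, $z_s=\mathbb E[Z\mid s]$, and $u_s\ge0$ the buyer's utility. Let $x_{si}=\Pr(s,i)$, and let $v_j(s)$ be the posterior mean value of product $j$. Then $\sum_sm_sz_s=1$ and $\sum_sx_{si}=\frac13$. Below, $j$ and $l$ range over the purchased products among $1,2,3$; absent signals have $m_s=0$ and $x_s=0$.

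Define
$$U=\sum_sm_su_s,\qquad \Delta_{sj}=u_s-(v_j(s)-p_j)\ge0,\qquad D_j=\sum_sm_s\Delta_{sj},\qquad E_j=D_j+u_j .$$
Averaging the definition of $\Delta_{sj}$ over $s$ gives
$$p_j=2+\delta(\bar y_j+k_j)-U+D_j. \tag{8}$$
Since $v_j(j)=p_j+u_j$, it follows that
$$(1+\delta k_j)m_jz_j=m_j\big(1-U+E_j+\delta(\bar y_j+k_j)\big)-\delta\,y_j\cdot x_j. \tag{9}$$

Revenue is allocated value minus $U$. Using $m_0z_0=1-\sum_jm_jz_j$,
$$R=2-U+\sum_j\big(m_j+\delta\,y_j\cdot x_j-(1-\delta k_j)m_jz_j\big).$$
Substituting (9) gives the exact identity
$$R-2=-m_0U-\sum_jm_jE_j+\delta\sum_j\big(g_j\cdot x_j+2k_jm_j(z_j-1)\big). \tag{10}$$

The last sum is bounded by an absolute constant, because $0\le m_jz_j\le1$. Since $R\ge2$, equations (10) and (9) imply, with absolute implied constants,
$$m_0U=O(\delta),\qquad m_jE_j=O(\delta),\qquad m_jz_j=m_j(1-U)+O(\delta). \tag{11}$$

### 3.3 The upper bound

Suppose that for some $\gamma>0$ there are designs with $R\ge2+(10+\gamma)\delta$ along a sequence $\delta\to0$. We have $0\le U\le W$. Pass to a subsequence on which $U$ and all the $x_{si}$ converge.

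**Case 1: $U\to0$.** For $j<l$,
$$\Delta_{jl}+\Delta_{lj}=(v_l-v_j)(l)-(v_l-v_j)(j).$$
By (11), $m_jm_l(z_l-z_j)=O(\delta)$. Hence
$$m_jm_l(\Delta_{jl}+\Delta_{lj})=\delta\Gamma_{jl}+\delta(k_l-k_j)m_jm_l(z_l-z_j)=\delta\Gamma_{jl}+O(\delta^2).$$
The sum of the left sides over $j<l$ is at most $\sum_jm_jD_j\le\sum_jm_jE_j$. Also $m_j(z_j-1)\to0$ by (11). So (10) and Lemma 7 give
$$\frac{R-2}\delta\le\sum_jg_j\cdot x_j-\sum_{j<l}\Gamma_{jl}+o(1)\le10+o(1),$$
a contradiction.

**Case 2: $U\to1-t$ with $t<1$.** By (11), $m_0\to0$. Let $J\in\{1,2,3\}$ be the largest index with $\lim m_J>0$. Equations (8) and (11) give $z_J\to t$ and $p_J\to1+t<2$. In particular $t\ge0$.

Individual rationality gives $p_j\le v_j(j)$. If signal $0$ occurs, the buyer there weakly prefers product $0$ to product $J$, so $p_0\le v_0(0)-v_J(0)+p_J$. Weight these bounds by the signal probabilities, sum them, and use $m_0z_0=1-\sum_jm_jz_j$:
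$$R\le2+\delta\Big(\sum_jy_j\cdot x_j-k_J+\sum_j(k_j+k_J)m_jz_j-y_J\cdot x_0\Big)+m_0(p_J-2).$$

The last term is eventually nonpositive. Moreover $x_0\to0$, $\sum_jm_j\to1$ and $m_jz_j-tm_j\to0$. Writing $x_j^*=\lim x_j$, we obtain
$$\limsup\frac{R-2}\delta\le(1-t)\Big(\sum_{j=1}^3y_j\cdot x_j^*-k_J\Big)+t\sum_{j=1}^3\sum_{i}(y_{ji}+k_j)x^*_{ji}.$$
Here $x_j^*=0$ for $j>J$, and $\sum_{j=1}^3x^*_{ji}=\frac13$ for each $i$. By (7), the right side is at most $10$, again a contradiction.

Therefore $\mathrm{PRev}=2+10\delta+o(\delta)$, and $3\,\mathrm{PRev}-2W=-2\delta+o(\delta)$. ∎

## 4. Proof of Theorem 3

**The instance.** Fix a small $q>0$. Choose integers $k$ and $n$ with $(1-q)^k\le q$ and $n\ge k/q$. There are $n$ groups of $M$ *ordinary* products. For each set $S$ of ordinary products there is also one *premium* product, indexed by $S$.

- With probability $1-q$ the state is *low*, and a uniformly random group is selected. Its products are worth $4$. The other ordinary products are worth $1$, and premium products are worth $0$.
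- With probability $q$ the state is *high*. A set $S$ is drawn by including each ordinary product independently with probability $q$. Premium product $S$ is worth $7/q$, and the other premium products are worth $0$. Ordinary products are worth $1+3/q$ if they lie in $S$, and $1$ otherwise.

Choose $M$ so large that, with probability at least $1-q$, the set $S$ contains at most $2qM$ products from every group.

**Lotteries.** Reveal the state. For each group, offer the uniform lottery over that group at price $4$. Offer each premium product at price $7/q-3$. Every low state pays $4$. A high state with the property above gets utility at most $3$ from any lottery, so it buys its premium product. Hence
$$\mathrm{Opt}\ge(1-q)(11-3q).$$

**Item prices.** Fix any prices. Let $B$ be a set of $k$ cheapest ordinary products, and write the highest price in $B$ as $4+3t$. Call a low state *exceptional* if its group meets $B$. Call a high state exceptional if $S\cap B=\emptyset$. For a posterior $\pi$, put
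$$z=\frac{\pi(\text{high})}q,\qquad e=3\,\pi(\text{exceptional low})+\frac{7\,\pi(\text{exceptional high})}q .$$
Under any signal, $\mathbb Ez=1$ and $\mathbb Ee\le10q$. The payment at $\pi$ is bounded according to the product bought:

1. For a product in $B$, it is at most $1+3z+e$.
2. For another ordinary product, it lies between $4+3t$ and $4+3z$. In particular $z\ge t$.
3. For a premium product $S$ with $S\cap B=\emptyset$, it is at most $e$.
4. For any other premium product $S$, it is at most $\min\{7z,\ 4z+3t+3\}$.

For the last bound, put $z_S=\pi(\text{high state }S)/q\le z$. The premium product is worth $7z_S$. A product in $S\cap B$ is worth at least $1+3z_S$ and costs at most $4+3t$.

We claim that the payment is at most $L(z)+e$, where $L(z)=8+\kappa(z-1)$ for some $\kappa\in[4,7]$ depending only on $t$. Every such $L$ is at least $1+3z$ for $z\ge0$. This covers cases 1 and 3, and no purchase. For cases 2 and 4, choose $\kappa$ as follows.

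- If $t\le0$, take $\kappa=4$, so that $L(z)=4+4z$.
- If $t\ge\frac34$, take $\kappa=7$, so that $L(z)=1+7z$.
- If $0<t<\frac34$, take $\kappa=3+\frac1{1-t}$. Then $L(t)=4+3t$, which covers case 2. The bound in case 4 has slopes $7$ and $4$, with its kink at $z=t+1$. It lies below $L$ because
$$L(t+1)-7(t+1)=\frac{(1-2t)^2}{1-t}\ge0 .$$

Taking expectations gives $\mathrm{PRev}\le8+10q$. Letting $q\to0$ proves $\rho_R\le8/11$. ∎
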